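\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LP}{\mathbb{L}}
\newcommand{\F}{\mathcal{F}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newdefinition{definition}[theorem]{Definition}
\newdefinition{example}[theorem]{Example}

\begin{document}

\title{A Short Proof of the Algebraic Characterization of Positive Expansivity for Additive Cellular Automata over a Finite Abelian Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of the theorem of Dennunzio, Formenti, and Margara that characterizes positively expansive Linear Cellular Automata over $(\Z/p\Z)^n$ by their characteristic polynomial. One implication comes from the Cayley--Hamilton theorem, and the other from taking determinants in a single matrix identity. Restriction to elements of prime order then extends the characterization to all Additive Cellular Automata over a finite abelian group.
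\end{abstract}

\begin{keyword}
Linear Cellular Automata \sep Additive Cellular Automata \sep Positive Expansivity \sep Characteristic Polynomial
\end{keyword}

\maketitle

\section{Introduction}

We give a short, self-contained proof of the characterization of positively expansive \emph{Additive Cellular Automata} due to Dennunzio, Formenti, and Margara~\cite{DFM}. A Linear Cellular Automaton over $(\Z/p\Z)^n$, with $p$ prime, is described by a matrix $A$ of Laurent polynomials in a variable $X$. Their main theorem says that the automaton is positively expansive exactly when the coefficients of $\chi_A(t)=\det(tI-A)$ satisfy certain degree inequalities.

The original proof, which is the only one we know of, first treats companion matrices by following degrees along a linear recurrence of rational functions. It then passes to block diagonal matrices and finally to arbitrary ones. This takes the rational canonical form over a field of fractions, Gauss's lemma, and the fact that surjective linear automata are left and right closing. Our proof needs none of these tools and treats all matrices at once. It has three steps.
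\begin{enumerate}
\item We order $\chi_A$ by powers of $X$ instead of powers of $t$. The inequalities then say that its first and last coefficients are constant, and this property passes to divisors.
\item If $\chi_A$ has this property, the Cayley--Hamilton theorem gives a recurrence between the columns of a space-time diagram that can be run both leftwards and rightwards. Positive expansivity follows.
\item Conversely, positive expansivity yields a matrix $Q=R\,(tI-A)$ whose lowest and highest terms in $X$ are $X^{-w}I$ and $X^{w}I$ for some $w\geq 1$. So $\det Q$ has the property, and hence so does its divisor $\chi_A$.
\end{enumerate}
After that, one lemma replaces the three successive extensions of~\cite{DFM}, to $(\Z/p^k\Z)^n$, to $(\Z/m\Z)^n$, and to an arbitrary finite abelian group.

The characterization and its decidability consequences belong to~\cite{DFM}, and the case $n=1$ to Manzini and Margara~\cite{MM}. Several of our ingredients are also known. Propagating zeros by means of an annihilating polynomial, as in step~2, is standard for algebraic subshifts~\cite{KS,Kari}. The link between expansivity and finite generation of the dual module, which lies behind Lemma~\ref{identity}, is central to the work of Einsiedler, Lind, Miles, and Ward~\cite{ELMW}; for positively expansive endomorphisms see~\cite[Section~5]{Ach}. The factorization of $Q$ is the classical factor theorem for matrix polynomials. Dynamical properties are read off the determinant of a matrix of relations in~\cite{EW}. Castronuovo, Dennunzio, Kari, and Margara~\cite{CDKM} view the dual of a linear automaton as a module over $(\Z/p\Z)[t]$ and obtain its entropy from the extreme exponents of $X$ in $\chi_A$. Finally, multiplying a configuration by an integer so that its order becomes prime is a device already used in~\cite{DFM}. Our contribution is the direct argument assembled from these ideas, chiefly step~3. No result of the papers just cited is used in the proofs.

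\section{Basic notions}

For an integer $m>1$ we put $\LP_m=(\Z/m\Z)[X,X^{-1}]$. The identity matrix is $I$, the characteristic polynomial of a square matrix $A$ is $\chi_A(t)=\det(tI-A)$, and $\N=\{0,1,2,\ldots\}$.

Let $G$ be a finite abelian group. A \emph{configuration} is an element $c=(c_i)_{i\in\Z}$ of the group $G^\Z$, and the indices $i$ are called \emph{cells}. Distinct configurations are at distance $d(c,c')=2^{-\min\{|i|\,:\,c_i\neq c'_i\}}$. A map $\F\colon G^\Z\to G^\Z$ is \emph{positively expansive} if there is $\varepsilon>0$ such that, whenever $c\neq c'$, we have $d(\F^\ell(c),\F^\ell(c'))\geq\varepsilon$ for some $\ell\in\N$.

\paragraph{Linear and Additive CA}
An \emph{Additive Cellular Automaton} (Additive CA) over $G$ is a map $\F\colon G^\Z\to G^\Z$ of the form
\[
\F(c)_i=\sum_{z=-r}^{r}f_z(c_{i+z}),
\]
where $f_{-r},\ldots,f_r$ are endomorphisms of $G$. When $G=(\Z/m\Z)^n$, each $f_z$ is a matrix $A_z$ acting on column vectors, and $\F$ is called a \emph{Linear CA} (LCA). Its \emph{associated matrix} is $A=\sum_z A_zX^{-z}\in\LP_m^{n\times n}$. In this case we identify $c$ with $\sum_i c_iX^i$, a column of $n$ two-sided formal series. Such series form an $\LP_m$-module, and
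\[
\F^\ell(c)=A^\ell c,\qquad (X^kc)_i=c_{i-k}.
\]

Given an Additive CA $\F$, we call a cell $i$ \emph{silent} for $c$ if $\F^\ell(c)_i=0$ for all $\ell\in\N$. Since $\F^\ell(c)-\F^\ell(c')=\F^\ell(c-c')$, the condition defining positive expansivity, with $\varepsilon=2^{1-w}$, reads
\begin{equation}\label{E}
\text{if all cells $i$ with $|i|<w$ are silent for $c$, then $c=0$.}\tag{$E_w$}
\end{equation}
Thus $\F$ is positively expansive if and only if \eqref{E} holds for some integer $w\geq1$, and it then holds for all larger $w$.

\section{Results}

We begin with the algebraic condition introduced in~\cite{DFM}. From now on $p$ is a prime.

\begin{definition}[Expansive Polynomial and Expansive Matrix]\label{expansive}
For $\alpha\in\LP_p$, let $\deg^+(\alpha)$ and $\deg^-(\alpha)$ be the largest and the smallest exponent of $X$ occurring in $\alpha$, with $\deg^+(0)=-\infty$ and $\deg^-(0)=+\infty$. A polynomial $\sum_{j=0}^n\alpha_jt^j\in\LP_p[t]$ with $n\geq1$ and $\alpha_n=1$ is \emph{expansive} if
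\[
\deg^+(\alpha_0)>\deg^+(\alpha_j)\quad\text{and}\quad\deg^-(\alpha_0)<\deg^-(\alpha_j)\qquad\text{for } j=1,\ldots,n.
\]
A matrix $A\in\LP_p^{n\times n}$ is \emph{expansive} if $\chi_A$ is.
\end{definition}

The case $j=n$ says that $\alpha_0\neq0$ and $\deg^-(\alpha_0)<0<\deg^+(\alpha_0)$, requirements that~\cite{DFM} lists separately. We now exchange the roles of the two variables.

\begin{definition}[Constant Ends]\label{ends}
Every nonzero $\pi\in\LP_p[t]$ can be written uniquely as
\[
\pi=\sum_{k=a}^{b}q_k(t)X^k,\qquad q_k\in(\Z/p\Z)[t],\quad q_a\neq0,\quad q_b\neq0.
\]
We say that $\pi$ has \emph{constant ends} if $q_a$ and $q_b$ belong to $\Z/p\Z$.
\end{definition}

\begin{example}
The polynomial $(X^{-1}+X^2)+Xt+t^2=X^{-1}+t^2+tX+X^2$ is expansive and has constant ends. The polynomial $(X^{-1}+X)+Xt+t^2=X^{-1}+t^2+(1+t)X$ has neither property.
\end{example}

\begin{lemma}\label{endslemma}
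\textup{(i)} A polynomial in $\LP_p[t]$ that is monic of positive degree in $t$ is expansive if and only if it has constant ends.
\textup{(ii)} If a nonzero polynomial in $\LP_p[t]$ has constant ends, so does each of its divisors.
\end{lemma}

\begin{proof}
(i) In the notation of Definitions~\ref{expansive} and~\ref{ends}, $b=\max_j\deg^+(\alpha_j)$, and $t^j$ occurs in $q_b$ exactly when $\deg^+(\alpha_j)=b$. So $q_b$ is constant if and only if the maximum is attained at $j=0$ alone. The same holds for $q_a$ and $a=\min_j\deg^-(\alpha_j)$.

(ii) Since $(\Z/p\Z)[t]$ is an integral domain, the coefficient of the highest power of $X$ in a product is the product of the corresponding coefficients of the factors. If it is constant, both of these are constant. The same holds for the lowest power.
\end{proof}

Here is the main theorem. It is proved in Section~\ref{mainproof}.

\begin{theorem}[Dennunzio, Formenti, and Margara]\label{main}
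Let $p$ be a prime and $n\geq1$. An LCA over $(\Z/p\Z)^n$ is positively expansive if and only if its associated matrix is expansive.
\end{theorem}

All other alphabets reduce to this case in one step. Let $\F$ be an Additive CA over $G$ and let $p$ divide $|G|$. The subgroup $G[p]=\{g\in G: pg=0\}$ is a nonzero vector space over $\Z/p\Z$, and every endomorphism of $G$ maps it linearly into itself. Hence $\F$ restricts to a map $\F_p$ on $G[p]^\Z$, which is an LCA once a basis of $G[p]$ is chosen.

\begin{lemma}\label{socle}
An Additive CA $\F$ over $G$ is positively expansive if and only if $\F_p$ is positively expansive for every prime $p$ dividing $|G|$.
\end{lemma}

\begin{proof}
Condition \eqref{E} passes from $\F$ to its restrictions. Conversely, choose $w$ so large that every $\F_p$ satisfies \eqref{E}. The configurations for which all cells $i$ with $|i|<w$ are silent form a subgroup of $G^\Z$, annihilated by $|G|$. If this subgroup were nonzero, it would contain an element of some prime order $p$ dividing $|G|$. That element would lie in $G[p]^\Z$, contradicting \eqref{E} for $\F_p$.
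\end{proof}

\begin{corollary}\label{modm}
An LCA $\F$ over $(\Z/m\Z)^n$ with associated matrix $A$ is positively expansive if and only if $A\bmod p$ is expansive for every prime $p$ dividing $m$.
\end{corollary}

\begin{proof}
For $G=(\Z/m\Z)^n$, the map $x\mapsto(m/p)x$ is an isomorphism from $(\Z/p\Z)^n$ onto $G[p]$, and it identifies $\F_p$ with the LCA having matrix $A\bmod p$. Apply Lemma~\ref{socle} and Theorem~\ref{main}.
\end{proof}

For a general group, write $G=\Z/m_1\Z\times\cdots\times\Z/m_n\Z$, with standard generators $g_1,\ldots,g_n$. Let $f_z(g_j)^i$ be an integer representing the $i$-th component of $f_z(g_j)$, and set
\[
\gamma^{(z)}_{ij}=\frac{m_j}{m_i}\,f_z(g_j)^i.
\]
This is an integer because $m_jf_z(g_j)=0$. Let $A^{(p)}$ be the matrix over $\LP_p$ with entries $\sum_z\gamma^{(z)}_{ij}X^{-z}\bmod p$, where $i$ and $j$ range over $J_p=\{j: p\text{ divides }m_j\}$.

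\begin{corollary}\label{additive}
An Additive CA $\F$ over $G$ is positively expansive if and only if $A^{(p)}$ is expansive for every prime $p$ dividing $|G|$. In particular, one can decide from $f_{-r},\ldots,f_r$ whether $\F$ is positively expansive.
\end{corollary}

\begin{proof}
The elements $h_j=(m_j/p)g_j$ with $j\in J_p$ form a basis of $G[p]$, and comparing components gives $f_z(h_j)=\sum_{i\in J_p}\gamma^{(z)}_{ij}h_i$. So $A^{(p)}$ is the matrix associated with $\F_p$. Apply Lemma~\ref{socle} and Theorem~\ref{main}.
\end{proof}

When $m_j=p^{k_j}$ with $k_1\geq\cdots\geq k_n\geq1$, the integers $\gamma^{(z)}_{ij}$ define the LCA over $(\Z/p^{k_1}\Z)^n$ that~\cite{DFM} associates with $\F$. The two corollaries therefore also recover the fact, proved there, that $\F$ is positively expansive exactly when this LCA is.

\section{Proof of Theorem~\ref{main}}\label{mainproof}

We use three facts of linear algebra. Over a commutative ring, the determinant is multiplicative, and $\chi_A(A)=0$ for every square matrix $A$ (the Cayley--Hamilton theorem). Over a field, every proper subspace of a vector space lies in the kernel of a nonzero linear form.

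Throughout this section $\F$ is an LCA over $(\Z/p\Z)^n$ with associated matrix $A$. The following lemma turns positive expansivity into a matrix identity. It says that $c_{-w}+c_w$ is a linear function of finitely many values $\F^\ell(c)_i$ with $|i|<w$.

\begin{lemma}\label{identity}
If $\F$ satisfies \eqref{E}, there are matrices $B_0,\ldots,B_N\in\LP_p^{n\times n}$, involving only powers $X^i$ with $|i|<w$, such that
\begin{equation}\label{key}
(X^{-w}+X^{w})\,I=\sum_{\ell=0}^{N}B_\ell A^\ell.
\end{equation}
\end{lemma}

\begin{proof}
Regard the set $V=\LP_p^{1\times n}$ of row vectors as a vector space over $\Z/p\Z$. If $e_1,\ldots,e_n$ are the rows of $I$, the vectors $X^{-i}e_s$ with $i\in\Z$ and $1\leq s\leq n$ form a basis of $V$. Let $W$ be the subspace spanned by the vectors
\[
X^{-i}e_sA^\ell\qquad(|i|<w,\ 1\leq s\leq n,\ \ell\in\N).
\]
Let $\lambda$ be a linear form on $V$ that vanishes on $W$. Define a configuration $c$ by taking $\lambda(X^{-i}e_s)$ as the $s$-th component of $c_i$. For every $u\in V$, the value $\lambda(u)$ is the coefficient of $X^0$ in the series $uc$, because this is true on the basis. In particular, $\lambda(X^{-i}e_sA^\ell)$ is the $s$-th component of $(A^\ell c)_i$. So all cells $i$ with $|i|<w$ are silent for $c$. By \eqref{E} we get $c=0$, that is, $\lambda=0$.

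Hence $W=V$. Expressing each row of $(X^{-w}+X^w)I$ through the vectors spanning $W$, and collecting the terms with the same $\ell$, gives~\eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{endslemma}(i), we must show that $\F$ is positively expansive if and only if $\chi_A$ has constant ends.

Suppose that $\chi_A=\sum_{k=a}^{b}q_k(t)X^k$ has constant ends. By the Cayley--Hamilton theorem, $\sum_{k=a}^b X^kq_k(A)=0$. Applying this to $A^\ell c$ and reading the result at cell $j$, we get
\[
\sum_{k=a}^{b}\bigl(q_k(A)A^\ell c\bigr)_{j-k}=0
\]
for every configuration $c$ and all $j\in\Z$, $\ell\in\N$. The coefficients of $q_k$ lie in $\Z/p\Z$, so the $k$-th term vanishes whenever the cell $j-k$ is silent for $c$. The terms with $k=a$ and $k=b$ are $(A^\ell c)_{j-a}$ and $(A^\ell c)_{j-b}$, each multiplied by a nonzero constant. Therefore either endpoint of the interval $\{j-b,\ldots,j-a\}$ is silent as soon as all its other cells are. By induction in both directions, if $b-a$ consecutive cells are silent for $c$, then all cells are, and $c=0$. Thus \eqref{E} holds whenever $2w-1\geq b-a$.

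Conversely, suppose that $\F$ satisfies \eqref{E}. With $B_0,\ldots,B_N$ as in Lemma~\ref{identity}, put
\[
Q=(X^{-w}+X^{w})\,I-\sum_{\ell=0}^{N}B_\ell\,t^\ell\ \in\ \LP_p[t]^{n\times n}.
\]
By~\eqref{key},
\[
Q=-\sum_{\ell=1}^{N}B_\ell\,(t^\ell I-A^\ell)
=-\sum_{\ell=1}^{N}B_\ell\,(t^{\ell-1}I+t^{\ell-2}A+\cdots+A^{\ell-1})\,(tI-A).
\]
So $Q=R\,(tI-A)$ for some $R\in\LP_p[t]^{n\times n}$, and $\det Q=\det R\cdot\chi_A$.

Since the $B_\ell$ involve only powers $X^i$ with $|i|<w$, the entries of $X^wQ$ are polynomials in $t$ and $X$, and this matrix equals $I$ at $X=0$. Its determinant $X^{nw}\det Q$ therefore equals $1$ at $X=0$, which means that the lowest term in $X$ of $\det Q$ is $X^{-nw}$. The same argument with $X^{-1}$ in place of $X$ shows that the highest term is $X^{nw}$. Thus $\det Q$ is nonzero and has constant ends. By Lemma~\ref{endslemma}(ii), its divisor $\chi_A$ has constant ends too.
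\end{proof}

\end{document}
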